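# On the existence of Stein fillable contact structures on branched double covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the double cover of $S^3$ branched along an alternating or almost alternating link bounds a Stein domain with at least one of its two orientations. This extends Gompf's theorem on Seifert fibered 3-manifolds over $S^2$ to a class containing hyperbolic manifolds of arbitrarily large volume. The proof uses a connected sum of Legendrian ribbons to absorb a left-handed Dehn twist.

## 1. Introduction

All 3-manifolds below are closed and oriented, and contact structures are positive and cooriented. We call $Y$ *Stein fillable* if it is the oriented boundary of a Stein domain. In that case the complex tangencies form a tight contact structure on $Y$ [El2].

For Seifert fibered manifolds the existence of such structures is well understood. Gompf [Go] proved that if $Y$ is Seifert fibered then $Y$ or $-Y$ is Stein fillable. One orientation can fail: the Poincaré sphere with reversed orientation has no symplectic filling [Li], and no tight contact structure at all [EH1]. Lisca and Stipsicz [LS] proved that the Seifert fibered manifolds without tight structures are exactly the $(2n-1)$-surgeries $M_n$ on the torus knots $T_{2,2n+1}$. Lecuona and Lisca [LeL] determined the Stein fillable ones.

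Much less is known for hyperbolic manifolds. Taut foliations give tight structures [ET], but L-spaces have no coorientable taut foliations [OS1]. Some hyperbolic L-spaces have no fillable structure with a given orientation [KT, LL]. Li, Wan and Zhou [LWZ] constructed tight structures on all negative surgeries on knots in $S^3$, by a Floer-theoretic argument which does not produce fillings. It is open whether every hyperbolic 3-manifold carries a tight structure.

Let $\Sigma(L)$ be the double cover of $S^3$ branched along a link $L$. A diagram is *almost alternating* [A+] if one crossing change makes it alternating. Our main result is

**Theorem 1.1.** *If $L$ has an almost alternating diagram, then $\Sigma(L)$ or $-\Sigma(L)$ is Stein fillable, and hence carries a tight contact structure. If $L$ has an alternating diagram, then both are Stein fillable.*

**Corollary 1.2.** *Let $L$ have an alternating diagram, and let $K\subset\Sigma(L)$ be the lift of the short arc joining the two strands at one crossing. Then every Dehn surgery on $K$ is Stein fillable with at least one orientation.*

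Every Seifert fibered manifold over $S^2$ is such a surgery, so this contains Gompf's theorem for that base. The class in Theorem 1.1 also contains hyperbolic manifolds of unbounded volume, for instance the Fibonacci manifolds [HKM, MV]. It contains the double covers of all prime knots with at most eleven crossings, with two possible exceptions [A+, GHY].

The manifolds $M_n$ show that "or" cannot be replaced by "and" in Theorem 1.1. Nor can one allow two crossing changes. Indeed, $M_1\#-M_1$ is the double cover of a knot with such a diagram, and by [Co, EH1] it has no tight structure with either orientation.

Theorem 1.1 falls short of a solution of the existence problem for hyperbolic manifolds. Even within our class it is an analogue of [Go] rather than of [LS]. Theorem 5.1 gives a combinatorial condition under which a prescribed orientation is Stein fillable, but we do not decide which of the remaining oriented manifolds carry tight structures.

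Three ingredients come from earlier work. Rectilinear drawings of planar graphs [RT, TT] were brought into Legendrian knot theory by Ng [Ng], who calls them Mondrian diagrams. The move in Proposition 2.2(2) is a version of the untongue move of Tsukamoto [Ts] and McCoy [Mc]. The Legendrian connected sum is due to Etnyre and Honda [EH2].

Section 2 simplifies the Tait graph of an almost alternating diagram. In Section 3 we describe planar open books on branched double covers and prove a criterion for Stein fillability, which we apply in Section 4. Theorem 1.1 and its corollary are proved in Section 5.

## 2. First constraints on the Tait graph

A *signed plane graph* is a finite graph $G\subset S^2$, possibly with loops and multiple edges, with a sign $\varepsilon(g)=\pm1$ on each edge $g$. Replace each vertex by a disk, and each edge by a band with a half twist whose handedness is given by its sign. Let $Y(G)$ be the double cover of $S^3$ branched along the boundary of this surface. We choose the handedness so that two vertices joined by $k$ positive edges give the lens space $L(k,k-1)$.

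Every connected link diagram arises in this way from each of its two checkerboard colorings. For an alternating diagram, one of the colorings gives a graph with only positive edges. For an almost alternating diagram, one of them gives a graph with exactly one negative edge.

If $G$ is connected, let $G^\dagger$ be the dual graph, in which each edge has the *same* sign as the edge it crosses.

**Lemma 2.1.** *The manifolds $Y(G)$ have the following properties.*

1. *$Y(G^\dagger)=-Y(G)$.*
2. *$Y(G)$ is the connected sum of the manifolds associated with the blocks of $G$, and of one copy of $S^1\times S^2$ for each component of $G$ after the first. Deleting a loop or contracting a bridge does not change $Y(G)$.*
3. *Suppose a simple closed curve meets $G$ in exactly two vertices. Cut out one of the disks it bounds, and reglue it by a rotation exchanging the two vertices or by a reflection fixing them. This does not change $Y(G)$.*
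4. *Deleting two edges with the same distinct endpoints and opposite signs does not change $Y(G)$.*
5. *Suppose a trivalent vertex is joined to $t$ by a negative edge, and to $u$ and $v$ by positive edges. Replacing it by a positive edge $uv$ and negative edges $tu$, $tv$ does not change $Y(G)$.*

*Proof.* Changing the coloring dualizes the graph and reverses all signs, while taking the mirror image reverses all signs. This gives (1). Statement (2) describes connected sums, split unions and nugatory crossings. The operations in (3) are Conway mutations, which preserve the oriented branched double cover [Vi]. In (4), a reflection as in (3) makes the two edges bound a bigon. We remove them by a Reidemeister II move and then undo the reflection. Finally, (5) is a Reidemeister III move. ∎

Suppose now that $G$ is connected and has exactly one negative edge $e$, with endpoints $s$ and $t$. Let $\ell(G)$ be the number of edges in a shortest path from $s$ to $t$ in $G-e$. Thus $\ell(G)=0$ if $e$ is a loop, and $\ell(G)=\infty$ if $e$ is a bridge. Set
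$$m(G):=\ell(G^\dagger).$$
By planar duality, $m(G)$ is the least number of edges of $G-e$ whose removal separates $s$ from $t$.

**Proposition 2.2.** *Let $G$ be connected, with exactly one negative edge.*

1. *If $\ell(G)\in\{0,1,\infty\}$, then $Y(G)=Y(G')$ for a graph $G'$ with only positive edges.*
2. *If $\ell(G)=m(G)=2$, then $Y(G)=Y(G')\#Y(G'')$, where $G'$ is connected, has exactly one negative edge and has fewer edges than $G$, and $G''$ has only positive edges.*

*Proof.* Statement (1) follows from Lemma 2.1(2) and (4).

For (2), if $G$ has more than one block we take $G'$ to be the block containing $e$. We may therefore assume that $G$ has no loops and no cut vertices.

Since $m(G)=2$, there is a simple closed curve $C$ which meets $G$ in three points, lying on $e$ and on two positive edges $f$ and $g$. Since $\ell(G)=2$, there is a path of two positive edges from $s$ to $t$, through some vertex $v$. The curve $C$ separates $s$ from $t$, so exactly one edge of this path crosses it. After renaming, we may assume that this edge is $f=sv$.

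Let $\Delta$ be the disk bounded by $C$ which contains $s$, and let $y$ be the endpoint of $g$ outside $\Delta$. The arc $(e\cup f)\cap\Delta$ divides $\Delta$ into two parts. The part not entered by $g$ contains nothing else of $G$, since otherwise $s$ would be a cut vertex or would carry a loop. Push $C$ across this part until it reaches $s$, and along $g$ until it reaches $y$. The new curve meets $G$ only in $s$ and $y$, and $g$ is the only edge at $y$ in the disk it encloses.

Rotate that disk as in Lemma 2.1(3). Now $s$ is trivalent, with edges $e$, $f$ and $g$. Let $u$ be the other endpoint of $g$. By Lemma 2.1(5) we may replace $s$ by a positive edge $uv$ and negative edges $tu$ and $tv$. The positive edge $vt$ of our path is still present, and by Lemma 2.1(4) we may delete it together with the negative edge $tv$.

The resulting graph $G'$ is connected, has exactly one negative edge, and has two edges fewer than $G$. We take $G''$ to be a single vertex. ∎

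## 3. Open books and Stein fillable contact structures

A *ribbon* in a contact 3-manifold $(Y,\xi)$ is a compact oriented surface with a Legendrian spine, which is positively tangent to $\xi$ along the spine and transverse to $\xi$ elsewhere. We use the following standard results.

**(S1)** An open book whose monodromy is a product of right-handed Dehn twists along homologically nontrivial curves supports a Stein fillable contact structure. After an isotopy, a page is a ribbon of any prescribed spine [AO, Gi, LP]; see also [Et].

**(S2)** Homologically nontrivial simple closed curves lying on distinct parallel copies of a ribbon can be made Legendrian simultaneously, with contact framing equal to the surface framing [Ho, Et].

**(S3)** Connected sums and Legendrian surgeries preserve Stein fillability [El1, Go].

**(S4)** Oriented Legendrian knots $K_i\subset(Y_i,\xi_i)$, $i=1,2$, have a Legendrian connected sum in $(Y_1\#Y_2,\xi_1\#\xi_2)$, formed in small balls around given points of the knots. Its contact framing is one more than the sum of the contact framings of $K_1$ and $K_2$ [EH2].

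A *rectilinear drawing* of a plane graph $G$ consists of horizontal segments at distinct heights, one for each vertex, and vertical segments with distinct abscissae, one for each edge. Each vertical segment joins two horizontal segments and misses all the others, and collapsing the horizontal segments gives back $G$. We number the vertices $1,\dots,n$ from bottom to top.

Let $P$ be a round disk with $n-1$ round holes centered on its vertical diameter. This diameter meets $P$ in arcs $a_1,\dots,a_n$, numbered from the bottom, so that hole $i$ lies between $a_i$ and $a_{i+1}$. For an edge $g$ joining the vertices $i<j$, let $\gamma_g\subset P$ be a convex curve enclosing the holes $i,\dots,j-1$. It is homologically nontrivial, and it meets $a_k$ only for $k=i$ and $k=j$.

**Proposition 3.1.** *Given a rectilinear drawing of $G$, place the curves $\gamma_g$ on successive pages of the open book $(P,\mathrm{id})$, in the left-to-right order of the edges. Then $Y(G)$ is obtained by surgery on these curves, with coefficients $-\varepsilon(g)$ relative to the page framing.*

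*Proof.* Let $O_i$ be the boundary of a thin neighborhood of the $i$-th horizontal segment. The link associated with $G$ is obtained from the unlink $O=\bigcup O_i$ by a half twist along each vertical segment. Stretch each $O_i$ horizontally until it spans a fixed large interval $[-R,R]$ of abscissae. Whenever a vertical segment is in the way, push it in front of $O_i$ without changing its abscissa.

Let $H=P\times[-1,1]$, with the involution $(z,u)\mapsto(\bar z,-u)$, where the bar is reflection in the vertical diameter. The quotient is a ball containing a trivial $n$-string tangle. Slicing $S^3$ by abscissa therefore gives
$$\Sigma(O)=H\cup\big(\partial H\times[-R,R]\big)\cup H .$$
This is the manifold with open book $(P,\mathrm{id})$, and the surfaces $P\times\{1\}\times\{x\}$ are pages.

In each slice the $2n$ branch points lie on a circle, namely the trace of the projection plane. The arc of this circle spanning $O_k$ lifts to
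$$b_k=\partial\big(a_k\times[-1,1]\big),$$
and the remaining arcs lift to the components of $\partial P\times\{0\}$. These curves cut $\partial H$ into four disks: top left, top right, bottom left and bottom right. We may assume that the front hemisphere lifts to the top left and bottom right disks.

The segment of an edge $g$, with abscissa $x_g$, lifts to a curve $\delta_g\subset\partial H\times\{x_g\}$. The half twist lifts to a Dehn twist along $\delta_g$. With our sign convention, this amounts to surgery with coefficient $-\varepsilon(g)$ relative to the slice. It remains to isotope the framed link $\bigcup\delta_g$ onto the pages.

Suppose $g$ joins $i<j$. Then $\delta_g$ consists of an arc in the top left disk and an arc in the bottom right disk. The second arc is parallel to the path formed by the right halves of the boundaries of the holes $i,\dots,j-1$ and by the lower halves of the curves $b_k$ with $i<k<j$. Sliding $\delta_g$ over $b_k$ replaces the lower half of $b_k$ by its upper half. After one slide for each such $k$, the curve is isotopic in $\partial H$ to $\gamma_g\times\{1\}$.

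We claim that these slides can be realized by an isotopy of the whole link. Fix $k$, and consider the edges $g$ which pass the height of $k$ to the right of the original horizontal segment of $k$. For each of them, $b_k\times\{x_g\}$ bounds the disk formed by $b_k\times[x_g,R]$ and by $a_k\times[-1,1]$ in the right-hand copy of $H$. No edge to the right of $g$ ends at $k$. Hence this disk misses the curves further to the right, provided that they have not yet been slid over $b_k$. We can therefore perform these slides from left to right.

The edges passing to the left of the segment of $k$ are treated symmetrically. The curves $b_k$ are pairwise disjoint, so different values of $k$ do not interfere. Each disk induces the slice framing on its boundary, so the framings are preserved. ∎

A negative edge contributes a left-handed twist, and the contact structure supported by the resulting open book may well be overtwisted. The next theorem uses a different contact structure, for which only part of the page is a ribbon.

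**Theorem 3.2.** *Suppose $G$ has a rectilinear drawing whose only negative edge $e$ joins the vertices $p$ and $p+1$, with $2\le p\le n-2$. Suppose there is a vertical line, containing no edge and lying to the right of $e$, such that:*

- *every edge $g\ne e$ to the left of the line has both endpoints $\le p$ or both endpoints $\ge p+1$;*
- *no edge to the right of the line ends at $p$ or at $p+1$.*

*Then $Y(G)$ is Stein fillable.*

*Proof.* Let $Y'$ be the result of the surgeries of Proposition 3.1 for the edges to the left of the line. Let $Q$ be a page of the resulting open book on $Y'$, cut along $a_p$ and $a_{p+1}$. By the second assumption, the curves of all the remaining edges lie on parallel copies of $Q$. They are homologically nontrivial in $Q$, and their surgery coefficients are $-1$.

By (S2) and (S3), it suffices to find a Stein fillable contact structure on $Y'$ for which $Q$ is isotopic to a ribbon. We first describe $Y'$, then locate $Q$ in it, and finally construct the contact structure.

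*The manifold $Y'$.* Write
$$P=P_A\cup P_B\cup\beta_l\cup\beta_r .$$
Here $P_A$ is a disk with the holes $1,\dots,p-1$, and $P_B$ is a disk with the holes $p+1,\dots,n-1$. The bands $\beta_l$ and $\beta_r$ join them on the left and on the right of hole $p$.

The curve $h=\gamma_e$ is parallel to the boundary of hole $p$, so the twist $\tau_h$ commutes with all the others. By the first assumption, the monodromy of $Y'$ is $\varphi_A\varphi_B\tau_h^{-1}$, where $\varphi_A$ and $\varphi_B$ are products of right-handed twists supported in $P_A$ and $P_B$. Let $Y_A$ and $Y_B$ be the manifolds with open books $(P_A,\varphi_A)$ and $(P_B,\varphi_B)$.

The surface $P'=P_A\cup\beta_l\cup P_B$, with monodromy $\varphi_A\varphi_B$, is a page of $Y_A\#Y_B$. The connected sum sphere meets it in a cocore of $\beta_l$. The open book of $Y'$ is a negative stabilization of this one, so $Y'=Y_A\#Y_B$.

More precisely, let $c\subset\partial P'$ be the arc between the feet of $\beta_r$ which lies on the boundary of hole $p$. Then the page $P\subset Y'$ is obtained from $P'$ by attaching $\beta_r$ parallel to $c$, with one full twist. The sense of the twist is such that $h$ is an unknot with page framing $+1$.

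*The position of $Q$.* Let $\sigma\subset P'$ be the arc which starts on hole $p-1$, follows $a_p$ almost up to $c$, runs parallel to $c$ through $\beta_l$, and then follows $a_{p+1}$ to hole $p+1$. Cutting $P'$ along $\sigma$ divides $\beta_l$ into two strips. We call the one that runs along $c$ the inner strip.

For $j\in\mathbb Z$, let $Q_j\subset Y'$ be $P'$ cut along $\sigma$, with $j$ full twists inserted in the inner strip. The sign of $j$ is fixed as follows. Let $K_A\subset P_A$ and $K_B\subset P_B$ be curves parallel to the holes $p-1$ and $p+1$, both oriented counterclockwise. The surface $Q_j$ contains their connected sum $K$, which runs once through each strip. We require that
$$\mathrm{fr}(K,Q_j)=\mathrm{fr}(K_A,P_A)+\mathrm{fr}(K_B,P_B)+j,\tag{3.1}$$
where $\mathrm{fr}$ denotes the surface framing.

Up to isotopy, cutting $P'$ along $a_p$ and $a_{p+1}$ is the same as cutting it along $\sigma$ and deleting the inner strip. The band $\beta_r$ runs parallel to the deleted strip and can be moved into its place. Since $h$ has framing $+1$, this shows that
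$$Q\ \text{is isotopic to}\ Q_1.\tag{3.2}$$

The pairs $(Y',Q_j)$ have a second description. Remove from $Y_A$ a ball which meets $P_A$ in a band neighborhood of $a_p\cap P_A$. Similarly, remove from $Y_B$ a ball which meets $P_B$ in a band neighborhood of $a_{p+1}\cap P_B$. Each boundary sphere then meets the remaining surface in two arcs. Glue the spheres so that the arcs are matched compatibly with the orientations of the two surfaces and of $K_A$ and $K_B$.

The complement of neighborhoods of two arcs in a sphere is an annulus. Any two such gluings therefore differ, up to isotopy, by a power of the Dehn twist along its core, and this twist inserts one full twist in a strip. Hence every such gluing produces one of the pairs $(Y',Q_j)$, and $j$ is determined by (3.1).

*The contact structure.* By (S1), $Y_A$ has a Stein fillable contact structure $\xi_A$ for which $P_A$ is a ribbon. We choose its spine $\Lambda_A$ to contain $K_A$ and to meet $a_p$ in a single point, which lies on $K_A$. Choose $\xi_B$ and $\Lambda_B$ in the same way, using $K_B$ and $a_{p+1}$.

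Form the Legendrian connected sum of $K_A$ and $K_B$ at these two points. It turns $\Lambda_A\sqcup\Lambda_B$ into a Legendrian graph $\Lambda$ in $(Y_A\#Y_B,\xi_A\#\xi_B)$, which is Stein fillable by (S3). The ribbon of $\Lambda$ is obtained from $P_A$ and $P_B$ by a gluing of the kind just described, so it is one of the surfaces $Q_j$.

On a cycle of the spine of a ribbon, the surface framing is the contact framing. Comparing (S4) with (3.1) gives $j=1$. By (3.2), the surface $Q$ is isotopic to a ribbon for a Stein fillable contact structure on $Y'$, as required. ∎

## 4. Application of the criterion

We need rectilinear drawings with one prescribed vertex on top.

**Lemma 4.1.** *Let $G$ be a connected plane graph without loops, and choose a corner of a face at a vertex $z$. Then $G$ has a rectilinear drawing in which the segment of $z$ is the highest, extends beyond all the others on both sides, and has the chosen corner above it.*

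*Proof.* A 2-connected plane graph has a rectilinear drawing in which two prescribed vertices of a prescribed outer face are the highest and the lowest segments [RT, TT]. The highest segment can then be extended freely. This proves the lemma for 2-connected graphs, and the lemma is obvious if $G$ has at most two vertices.

In general, add edges inside the faces until the graph is 2-connected. Take as outer face one which meets the chosen corner at $z$, apply the previous case, and erase the added edges. ∎

**Proposition 4.2.** *If all edges of $G$ are positive, then $Y(G)$ and $-Y(G)$ are Stein fillable.*

*Proof.* By Lemma 2.1(2) and (S3) we may assume that $G$ is connected and has no loops. By Lemma 4.1 and Proposition 3.1, $Y(G)$ has a planar open book whose monodromy is a product of right-handed twists along homologically nontrivial curves. It is Stein fillable by (S1). The same argument applies to $Y(G^\dagger)=-Y(G)$. ∎

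**Proposition 4.3.** *Let $G$ be connected, with exactly one negative edge. If $3\le\ell(G)<\infty$, then $Y(G)$ is Stein fillable.*

*Proof.* Delete all loops, and let $e=st$ be the negative edge. Let $N_s$ consist of $s$ and its neighbors in $G-e$, and define $N_t$ similarly. Both sets span connected subgraphs and have at least two elements. They are disjoint because $\ell(G)\ge3$.

Adding the other vertices one at a time, we enlarge $N_s$ and $N_t$ to a partition of the vertices into sets $A\supset N_s$ and $B\supset N_t$, both spanning connected subgraphs. There is then a simple closed curve which crosses each edge between $A$ and $B$ once and otherwise misses $G$.

Choose the point at infinity on this curve, next to $e$, so that the curve becomes a horizontal line with $A$ below it. The line crosses the edges
$$e,\ f_1,\ \dots,\ f_k$$
from left to right. Since $N_s\subset A$ and $N_t\subset B$, no $f_i$ ends at $s$ or $t$.

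Collapse the closed upper half plane, together with $e$ and $s$, to a single vertex $z$. The resulting plane graph is connected and has no loops. Apply Lemma 4.1 to it, choosing the corner at $z$ which faces the point at infinity. From left to right, the edges ending on the segment of $z$ are first the positive edges at $s$ and then $f_1,\dots,f_k$.

Do the same for the other half, with $t$ in place of $s$ and with the collapsed vertex at the bottom. After monotone changes of the abscissae, each $f_i$ has the same abscissa in both drawings, and the abscissae of different edges are distinct.

Place the second drawing above the first, and join the two halves of each $f_i$. Shorten the segments of the two collapsed vertices so that they end just to the left of $f_1$. These segments now represent $s$ and $t$, and we join their left ends by $e$. This is a rectilinear drawing of $G$ in which $s$ and $t$ are the vertices $p=|A|$ and $p+1$, with $2\le p\le n-2$.

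Take a vertical line between the right ends of these two segments and $f_1$. The only edge from $A$ to $B$ on its left is $e$, and no edge on its right ends at $s$ or $t$. Therefore Theorem 3.2 applies. ∎

## 5. The proof of Theorem 1.1

We first collect what has been proved about each orientation.

**Theorem 5.1.** *Let $G$ be a connected signed plane graph with exactly one negative edge. If $\ell(G)\neq2$, then $Y(G)$ is Stein fillable. If $m(G)\ne2$, then $-Y(G)$ is Stein fillable.*

*Proof.* If $\ell(G)\in\{0,1,\infty\}$, use Propositions 2.2(1) and 4.2. If $3\le\ell(G)<\infty$, use Proposition 4.3. The second statement is the first one applied to $G^\dagger$. ∎

For example, three paths of lengths $2$, $3$ and $5$ in parallel with a negative edge give $Y(G)=M_1$. Here $\ell(G)=2$ and $m(G)=3$, so the hypothesis on $\ell(G)$ cannot be dropped.

*Proof of Theorem 1.1.* The statement about alternating diagrams is Proposition 4.2. The connected components of a diagram contribute connected summands, together with copies of $S^1\times S^2$. In an almost alternating diagram all components but one are alternating, and their summands are Stein fillable with both orientations. It therefore suffices to treat $Y(G)$, where $G$ is connected and has exactly one negative edge.

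We argue by induction on the number of edges of $G$. If $\ell(G)\ne2$ or $m(G)\ne2$, we are done by Theorem 5.1. Otherwise, Proposition 2.2(2) gives
$$Y(G)=Y(G')\#Y(G'').$$
By induction, $Y(G')$ is Stein fillable with some orientation. By Proposition 4.2, $Y(G'')$ is Stein fillable with both. The conclusion follows from (S3). ∎

*Proof of Corollary 1.2.* Represent the diagram by a graph with positive edges, and let $g$ be the edge of the chosen crossing. Dehn surgeries on $K$ correspond to replacing $g$ by a rational tangle [Mo].

We index these tangles by their fraction $c\in\mathbb Q\cup\{\infty\}$, normalized so that an edge of sign $\pm1$ has $c=\pm1$. Adding an edge $g'$ in parallel adds $\varepsilon(g')$ to $c$, and adding it in series adds $\varepsilon(g')$ to $1/c$.

A tangle with $0\le c\le\infty$ can be drawn with positive edges only. If $-1\le c<0$, the tangle is a negative edge in parallel with the tangle of fraction $c+1\ge0$. If $c<-1$, it is a negative edge in series with the tangle whose fraction has reciprocal $1/c+1>0$. In every case the resulting graph has at most one negative edge, so Theorem 1.1 applies. ∎
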